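\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Area Laws for Matrix Product Operators:\\ A Sharp Threshold with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a spectral gap is needed to force the top eigenvector of a Hermitian matrix product operator, or tensor-train matrix, to be close to low rank. For bond dimension $D$ and relative gap $\Delta$, the threshold lies at $1-\Delta=(4+o(1))/\sqrt D$. Larger gaps imply an area law. For smaller gaps we construct operators on chains of qutrits whose top eigenvector is maximally entangled across every cut. This settles the rank-one approximability problem of Kressner and Uschmajew (2016): the gap and the bond dimension alone give no bound, even for $D=8$. There are two applications.

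{\bf Low-rank eigenvalue solvers.} Above the threshold, a randomized subspace iteration finds the top eigenvector in polynomial time, with no initial guess and no locality assumption. Below it, every low-rank method can miss the top eigenvalue by an exponential factor.

{\bf Transfer matrices.} We give a translation-invariant vertex model with nonnegative weights whose transfer matrix is symmetric and uniformly gapped on strips of even width, and whose Perron vector has volume-law entanglement.
\end{abstract}

\section{Introduction}

Many large eigenvalue problems are given in compressed form. Spin chain Hamiltonians, row transfer matrices of lattice models and discretized differential operators in high dimension can all be written as matrix product operators. The usual solvers, among them DMRG and the power method with rank truncation, look for the extremal eigenvector among low-rank tensors~\cite{HV17,KU16}. For sums of local terms on a chain, a spectral gap justifies this, by the area law of Hastings~\cite{Has07a}. In this paper we ask whether a gap justifies it for a general matrix product operator.

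An operator $T$ on $(\C^d)^{\otimes n}$ is a \emph{matrix product operator} (MPO) of \emph{bond dimension} $D$ if
\begin{equation}\label{eq:mpo}
T=\sum_{\alpha_0,\dots,\alpha_n\in[D]}\ell_{\alpha_0}\,A^{(1)}_{\alpha_0\alpha_1}\otimes\cdots\otimes A^{(n)}_{\alpha_{n-1}\alpha_n}\,r_{\alpha_n}
\end{equation}
for $d\times d$ matrices $A^{(j)}_{\alpha\beta}$ and boundary vectors $\ell,r\in\C^D$. We assume that $T$ is Hermitian, with eigenvalues $\lambda_1>\lambda_2\ge\dots\ge\lambda_{\min}$ and unit top eigenvector $\psi$. Its \emph{relative gap} is $(\lambda_1-\lambda_2)/(\lambda_1-\lambda_{\min})$.

At \emph{cut} $j$, we view a vector as a matrix whose rows are indexed by the first $j$ sites. A \emph{matrix product state} (MPS) of bond dimension $r$ is a vector of rank at most $r$ at every cut. Let $\tau_r$ be the largest distance, over all cuts, from $\psi$ to the matrices of rank $r$. The \emph{entanglement entropy} of $\psi$ at a cut is the entropy of its squared singular values. An \emph{area law} is a bound on this entropy that does not depend on $n$.

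Kressner and Uschmajew~\cite{KU16} showed that a well-conditioned linear system with an operator of this form and a low-rank right-hand side always has a solution close to low rank. For eigenvectors, their estimate contains an extra factor, the inverse of the largest singular value of $\psi$. They raised the problem of bounding it by the gap and the operator rank alone. They obtained such a bound when the relative gap $\Delta$ satisfies $(\frac{1-\Delta}{1+\Delta})^2(D+1)<1$, and otherwise only the trivial bound, which is exponential in $n$. We resolve the problem in terms of the quantity
\[
\Delta_c(D)=\left(\frac{\sqrt D-1}{\sqrt D+1}\right)^2 .
\]

\begin{theorem}\label{thm:area}
Let $D\ge2$ and $\Delta_c(D)<\Delta<1$. There are constants $C$ and $\nu>1/2$, depending only on $D$ and $\Delta$, with the following property. For every Hermitian MPO of bond dimension $D$ and relative gap at least $\Delta$, we have $\tau_r\le Cr^{-\nu}$ for all $r\geq 1$, and the entanglement entropy of $\psi$ is at most $C$ at every cut.
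\end{theorem}

Our main result is that the conclusion fails completely at the next smaller value of $\Delta_c$.

\begin{theorem}\label{thm:sharp}
Let $p\equiv1\pmod 3$ be prime and let $D=p+1$. For every even $n$, there is a Hermitian MPO on $(\C^3)^{\otimes n}$ of bond dimension $D$ such that:
\begin{enumerate}
\item $\lambda_1=1$, and all other eigenvalues are at most $2\sqrt p/(p+1)$ in absolute value. In particular, the relative gap is at least $\Delta_c(D-1)$.
\item At every cut $j$, the top eigenvector has $3^{\min(j,n-j)}$ equal singular values.
\end{enumerate}
\end{theorem}

No vector on $n$ qutrits is more entangled than this, so the trivial bound is attained. For $D=8$, the condition of~\cite{KU16} reads $\Delta>1/2$. Our theorems show that $\Delta\ge0.229$ suffices and that $\Delta\ge0.203$ does not.

\begin{corollary}\label{cor:threshold}
Let $\Delta^*(D)$ be the infimum of the relative gaps that imply an area law for all Hermitian MPOs of bond dimension $D$ on qutrits. If $D-1$ is a prime congruent to $1$ modulo $3$, then $\Delta_c(D-1)\le\Delta^*(D)\le\Delta_c(D)$. As $D\to\infty$ through all integers,
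\[
1-\Delta^*(D)=\frac{4+o(1)}{\sqrt D}.
\]
\end{corollary}

Here the first statement is immediate. The second follows because $1-\Delta_c(D)=4\sqrt D/(\sqrt D+1)^2$ and the largest such prime below $D$ is $(1-o(1))D$.

\subsection{Application to low-rank eigenvalue solvers}

The threshold also governs computation. Let $L_\alpha$ be the operator on the first $j$ sites obtained from~\eqref{eq:mpo} by fixing $\alpha_j=\alpha$ and dropping all later factors. Then $T=\sum_{\alpha\in[D]}L_\alpha\otimes R_\alpha$ at cut $j$. For a subspace $V$ of the first $j$ sites, put
\[
\cL_kV=\operatorname{span}\{L_{\alpha_1}\cdots L_{\alpha_i}v:\ 0\le i\le k,\ v\in V\}.
\]
The algorithm in Figure~\ref{fig:alg} passes once along the chain. It alternates this multiplication with two lossy steps that keep the iterate small.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
{\bf Input:} Hermitian MPO $T$, integers $k,k',h$, cutoff $\eta>0$
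\begin{enumerate}
\item Let $V_0=\C$. For $j=1$ to $n$:
\begin{enumerate}
\item Let $W=V_{j-1}\otimes\C^d$. If $\dim W>h$, replace $W$ by a uniformly random $h$-dimensional subspace of itself.
\item Replace $W$ by $\cL_kW$.
\item Let $U$ be a matrix whose columns are an orthonormal basis of $W$. Treat its column index as one more site. For $i=1$ to $j-1$, set to zero the singular values of $U$ at cut $i$ that are at most $\eta$. Let $V_j=\operatorname{range}U$.
\end{enumerate}
\item Let $K=\operatorname{span}\{T^iv:0\le i\le k',\ v\in V_n\}$.
\end{enumerate}
{\bf Output:} A unit vector $u\in K$ maximizing $\langle u,Tu\rangle$
\end{minipage}}
\caption{Sweeping subspace iteration}\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:alg}
Fix $D$ and $\Delta$ as in Theorem~\ref{thm:area}, and let $T$ have bond dimension $D$ and relative gap at least $\Delta$. With suitable parameters and with probability at least $1-\delta$, the algorithm outputs an MPS $u$ with $|\langle u,\psi\rangle|^2\ge1-\varepsilon^2$. It uses $\operatorname{poly}(n,d,1/\varepsilon,\log(1/\delta))$ operations.
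\end{theorem}

We work in exact arithmetic, with Gaussian sampling and the singular value decomposition as primitives. Below the threshold, no algorithm that outputs an MPS can even approximate $\log\lambda_1$ per site at a useful rate.

\begin{corollary}\label{cor:var}
There is a constant $c>0$ such that, for every $r\geq1$ and infinitely many $n$, some Hermitian MPO $T$ on $n$ qutrits has bond dimension $8$, top eigenvalue $1$ and relative gap at least $0.203$, while every unit MPS $v$ of bond dimension $r$ satisfies $\langle v,Tv\rangle\le\exp(-cn/\log(2r))$.
\end{corollary}

\subsection{Application to transfer matrices}

Call a family of MPOs \emph{uniform} if it uses one tensor $A$ at all sites and the same $A,\ell,r$ for all $n$. A uniform family with nonnegative entries consists of the row transfer matrices of a translation-invariant vertex model on strips. Boundary-MPS methods for such models, and for two-dimensional tensor networks, approximate the top eigenvector by an MPS~\cite{HV17}. The operators of Theorem~\ref{thm:sharp} have complex boundary vectors and a distinguished middle bond. A second construction removes both features, at the price of worse constants.

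\begin{theorem}\label{thm:uniform}
There is a uniform family $T_n$ of real symmetric MPOs with $d=32$, $D<2^{14}$ and nonnegative $A,\ell,r$, such that for every even $n$:
\begin{enumerate}
\item $\lambda_1=1$, and all other eigenvalues are at most $(2+\sqrt3)/4<0.94$ in absolute value.
\item At every cut $j$, the top eigenvector has exactly $16^{\min(j,n-j)}$ nonzero singular values, all equal.
\end{enumerate}
\end{theorem}

Passing to a fixed even power of $T_n$ makes the operator positive semidefinite. It also brings the relative gap as close to $1$ as we like, while the bond dimension stays constant.

\subsection{Related Work}

\paragraph{Area laws.}
Arad, Landau and Vazirani~\cite{ALV12} showed that an area law follows from an approximate projector whose error is small compared with its rank. Kressner and Uschmajew~\cite{KU16} adapted this argument to general low-rank operators; see~\cite{GMSU26} for recent work on nearest-neighbor systems. Chebyshev polynomials were brought to the subject in~\cite{ALV12,AKLV13}. Theorem~\ref{thm:area} is a short combination of these known ideas. Its interest lies in the matching counterexample.

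\paragraph{Counterexamples and expanders.}
The closest earlier work is by Aharonov, Harrow, Landau, Nagaj, Szegedy and Vazirani~\cite{AHL14}. They used quantum expanders to build gapped, highly entangled systems with a single interaction across one cut. The two sides are either large particles or systems that are not one-dimensional, so the rank is controlled only at that cut. We use their idea that an expander certifies entanglement. The additional difficulty is to have fixed local dimension and small rank at \emph{every} cut, without losing anything in the gap.

Our ingredients are as follows. Harrow~\cite{Har08} obtained quantum expanders from irreducible representations and expanding Cayley graphs. The Ramanujan graphs we use are of the type found in~\cite{LPS88,Mar88}. Factorization of quaternions is known to define finite automata~\cite{GM05}. We find a family of irreducible representations that such an automaton computes with one state per generator. Theorem~\ref{thm:uniform} uses instead the expanders of Margulis, Gabber and Galil~\cite{GG81}.

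\paragraph{Algorithms.}
For gapped local Hamiltonians, polynomial-time algorithms are due to Landau, Vazirani and Vidick~\cite{LVV15} and to Arad, Landau, Vazirani and Vidick~\cite{ALVV17}. Growing a subspace of the left sites, restricting it at random and trimming its bonds are their techniques. Abrahamsen~\cite{Abr20} gave the sharp error reduction behind Lemma~\ref{lem:contract} and a simplified algorithm. We follow the iterate through the lossy steps by the tangent of a principal angle, as Hardt and Price~\cite{HP14} do for subspace iteration with errors. Theorem~\ref{thm:alg} shows that this approach needs no local terms and works throughout the range of Theorem~\ref{thm:area}.

\subsection{Open Questions}

We locate $\Delta^*(D)$ between two consecutive values of $\Delta_c$ for infinitely many $D$, but we do not determine it exactly. The model in Theorem~\ref{thm:uniform} has open boundaries and some zero weights. We do not know whether a gap implies an area law on rings, or for strictly positive weights. Finally, our lower bounds concern low-rank representations. The computational complexity of estimating $\lambda_1$ below the threshold remains open.

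\section{Convergence above the threshold}

Throughout this section, $D$, $\Delta$ and $T$ are as in Theorem~\ref{thm:area}. Put
\[
\rho=\frac{1-\sqrt\Delta}{1+\sqrt\Delta},\qquad \kappa=\rho^2D .
\]
The assumption $\Delta>\Delta_c(D)$ is equivalent to $\kappa<1$. For a subspace $V$ of the first $j$ sites, let $\theta(V)$ be the angle between $\psi$ and $V\otimes(\C^d)^{\otimes(n-j)}$. Thus $\cos\theta(V)=\norm{(P_V\otimes I)\psi}$, where $P_V$ is the orthogonal projector onto $V$.

\subsection{Contraction argument}

\begin{lemma}\label{lem:contract}
We have $\dim\cL_kV\le2D^k\dim V$ and $\tan\theta(\cL_kV)\le2\rho^k\tan\theta(V)$.
\end{lemma}

\begin{proof}
The dimension bound follows from $\sum_{i\le k}D^i\le2D^k$.

All eigenvalues other than $\lambda_1$ lie in $J=[\lambda_{\min},\lambda_1-\Delta(\lambda_1-\lambda_{\min})]$. The increasing affine map from $J$ onto $[-1,1]$ sends $\lambda_1$ to $\frac{1+\Delta}{1-\Delta}=\frac12(\rho+\rho^{-1})$. At this point the Chebyshev polynomial of degree $k$ equals $\frac12(\rho^k+\rho^{-k})$. Hence there is a polynomial $q$ of degree $k$ with $q(\lambda_1)=1$ and $|q|\le2\rho^k$ on $J$.

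We may assume that $\cos\theta(V)>0$. Let $\phi=(P_V\otimes I)\psi/\cos^2\theta(V)$. Then $\phi=\psi+\phi'$, where $\phi'\perp\psi$ and $\norm{\phi'}=\tan\theta(V)$. The vector $q(T)\phi=\psi+q(T)\phi'$ lies in $\cL_kV\otimes(\C^d)^{\otimes(n-j)}$. Its component $q(T)\phi'$ is orthogonal to $\psi$ and has norm at most $2\rho^k\tan\theta(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Fix a cut. Let $\mu_1\ge\mu_2\ge\cdots$ be the squared singular values of $\psi$, and let $V$ be spanned by a top left singular vector. Then $\tan^2\theta(V)\le1/\mu_1$. Any subspace $V'$ has $\cos^2\theta(V')\le\mu_1\dim V'$. So Lemma~\ref{lem:contract} gives, for every $k$,
\[
\frac{\mu_1}{\mu_1+4\rho^{2k}}\le\cos^2\theta(\cL_kV)\le2D^k\mu_1,
\qquad\text{that is,}\qquad \mu_1\ge\frac{1-8\kappa^k}{2D^k}.
\]
Choosing $k_0$ with $\kappa^{k_0}\le1/16$, we get $\mu_1\ge1/(4D^{k_0})$.

For $r\ge2$, take $k=\lfloor\log_D(r/2)\rfloor$. Then $\dim\cL_kV\le r$. The distance from $\psi$ to rank $r$ is therefore at most
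\[
\sin\theta(\cL_kV)\le 2\rho^k\mu_1^{-1/2}\le Cr^{-\nu},\qquad \nu=\frac{\log(1/\rho)}{\log D}>\frac12 .
\]
The case $r=1$ is trivial. Finally, Gibbs' inequality with the weights $6/(\pi^2r^2)$ bounds the entropy by
\[
\log(\pi^2/6)+2\sum_r\mu_r\log r\le\log(\pi^2/6)+2\sum_r\tau_r^2/r .
\]
The last sum is bounded by a constant, and we enlarge $C$ to cover it.
\end{proof}

\subsection{Random restriction and truncation}

We next bound the losses in steps (a) and (c).

\begin{lemma}\label{lem:random}
Let $\dim W=M>h$, and let $W'\subset W$ be a uniformly random subspace of dimension $h$. With probability at least $1-2e^{-h/6}$, we have $\cos^2\theta(W')\ge\frac{h}{4M}\cos^2\theta(W)$.
\end{lemma}

\begin{proof}
Let $e_i\in W$ be the left singular vectors of $(P_W\otimes I)\psi$, and let $\pi_i$ be its squared singular values. Then $\cos^2\theta(W)=\sum_i\pi_i$ and $\cos^2\theta(W')=\sum_i\pi_i\norm{P_{W'}e_i}^2$.

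Each $\norm{P_{W'}e_i}^2$ is distributed as the squared length of the first $2h$ coordinates of a random unit vector in $\R^{2M}$. By~\cite[Lemma~2.2]{DG03}, it is below $h/(2M)$ with probability at most $e^{h(1/2-\ln2)}\le e^{-h/6}$. By Markov's inequality, the indices where this happens carry at most half of $\sum_i\pi_i$, except with probability $2e^{-h/6}$.
\end{proof}

\begin{lemma}\label{lem:trim}
Suppose that $\dim W\le s$ before step (c). After that step, $U$ has rank at most $s/\eta^2$ at every cut $i<j$, and for every $r$,
\[
\cos\theta(V_j)\ge\cos^2\theta(W)-n\left(\eta\sqrt r+\tau_r\sqrt s\right).
\]
\end{lemma}

\begin{proof}
The truncation at cut $i$ amounts to applying an orthogonal projector to the first $i$ sites. So the bounds $\norm U\le1$ and $\norm U_F^2\le s$ are preserved, and at most $s/\eta^2$ singular values remain. The same truncation also amounts to applying a projector to the sites after $i$, including the column index. So it does not raise the rank at earlier cuts.

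Let $U_0$ be the initial value of $U$, and let $\Psi$ be $\psi$ viewed as a matrix at cut $j$. Put $M=U_0^*\Psi$ and $\Phi=\Psi M^*$. Then $\norm M_F=\cos\theta(W)\le1$ and $\langle\Phi,U_0\rangle=\cos^2\theta(W)$.

The tensor $\Phi$ arises from $\psi$ by applying a contraction to the sites after $j$. Hence, at any cut $i<j$, we can write $\Phi=\Phi'+\Phi''$, where $\Phi'$ has rank at most $r$, $\norm{\Phi'}_F\le1$ and $\norm{\Phi''}_F\le\tau_r$. The part $E$ of $U$ deleted at that cut has spectral norm at most $\eta$ there, and $\norm E_F\le\sqrt s$. Therefore $|\langle\Phi,E\rangle|\le\eta\sqrt r+\tau_r\sqrt s$.

Summing over $i$ shows that, for the final $U$, the quantity $|\langle\Psi,UM\rangle|=|\langle\Phi,U\rangle|$ is at least the claimed bound. The columns of $UM$ lie in $V_j$, and $\norm{UM}_F\le1$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
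Let $k$ be the least integer with $\kappa^k\le1/(1000d)$. Put $h=\lceil6\ln(2n/\delta)\rceil$ and $s=2D^kh$. Using Theorem~\ref{thm:area}, choose $r=O(n^2s)$ with $\tau_r\sqrt s\le1/(16n)$, and put $\eta=1/(16n\sqrt r)$.

We show by induction that $\dim V_j\le s$ and $\cos^2\theta(V_j)\ge1/2$. This holds for $j=0$, and tensoring with $\C^d$ does not change the angle.
\begin{itemize}
\item After step (a), Lemma~\ref{lem:random} gives $\cos^2\theta(W)\ge h/(8ds)=1/(16dD^k)$, except with probability $\delta/n$.
\item After step (b), Lemma~\ref{lem:contract} gives $\dim W\le s$ and $\tan^2\theta(W)\le64d\kappa^k\le1/15$. Hence $\cos^2\theta(W)\ge15/16$.
\item After step (c), Lemma~\ref{lem:trim} gives $\cos\theta(V_j)\ge13/16>1/\sqrt2$.
\end{itemize}

In particular, $\tan\theta(V_n)\le1$. By the proof of Lemma~\ref{lem:contract}, $K$ contains a vector whose angle to $\psi$ has tangent at most $2\rho^{k'}$. Every unit vector $v$ at angle $\vartheta$ to $\psi$ satisfies
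\[
(\lambda_1-\lambda_2)\sin^2\vartheta\le\lambda_1-\langle v,Tv\rangle\le(\lambda_1-\lambda_{\min})\sin^2\vartheta .
\]
So the output satisfies $1-|\langle u,\psi\rangle|^2\le4\rho^{2k'}/\Delta$. Let $k'$ be the least integer for which this is at most $\varepsilon^2$.

It remains to bound the cost. We store a basis of each subspace as one MPS whose last index enumerates the basis. After step (c), its bond dimension is at most $B=s/\eta^2$. The products of $i$ operators $L_\alpha$ together form one MPO of bond dimension $D^i$ with an open last index. So step (b) raises the bond dimension to at most $2D^kB$, and forming $K$ raises it to at most $2D^{k'}B$. We have $D^k=d^{O(1)}$, and $D^{k'}=O(\varepsilon^{-2})$ because $\kappa<1$. Gram matrices, orthonormalization and truncation all take time polynomial in these sizes.
\end{proof}

\section{Maximal entanglement below the threshold}

Let $n=2m$. The operator in Theorem~\ref{thm:sharp} has the form $\frac1D\sum_\alpha\overline{U_\alpha}\otimes U_\alpha$, where the $U_\alpha$ are unitaries on $m$ qutrits. We need three properties. An automaton with $D$ states should compute all the $U_\alpha$, they should act irreducibly, and they should satisfy the Ramanujan bound.

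\subsection{An automaton on quaternions}

Let $\cO=\Z+\Z\mathbf i+\Z\mathbf j+\Z\mathbf k$ be the ring of integer quaternions, with norm $N(g)=g\bar g$. It has $8$ units. By Jacobi's theorem, it has $8(q+1)$ elements of norm $q$ for each odd prime $q$. Fix an isomorphism from $\cO\otimes\Z_3$ to the $2\times2$ matrices over the $3$-adic integers $\Z_3$, and write $g=(g_{ij})$. The norm becomes the determinant.

Let $\xi$ be the line spanned by $e_1$ in $\mathbb F_3^2$. A unit other than $\pm1$ squares to $-1$, so it has no eigenvector over $\mathbb F_3$. Hence $\cO^\times/\{\pm1\}$ acts simply transitively on the four lines of $\mathbb F_3^2$.

Let $\cM$ be the monoid of all $g\in\cO$ with $g_{11}\not\equiv0$ and $g_{21}\equiv0\pmod3$. Define
\[
S=\{\alpha\in\cM:N(\alpha)=p\}/\{\pm1\},\qquad
\cA=\{\gamma\in\cM:N(\gamma)=3\}/\{\pm1\}.
\]
The set $S$ will index the bonds, and $\cA$ will index the basis of a site. Note that $S$ is closed under $\alpha\mapsto\bar\alpha=p\alpha^{-1}$.

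\begin{lemma}\label{lem:swap}
We have $|S|=p+1$ and $|\cA|=3$. For all $\alpha\in S$ and $\gamma\in\cA$, there are $\gamma'\in\cA$ and $\beta\in S$ with $\alpha\gamma=\pm\gamma'\beta$.
\end{lemma}

\begin{proof}
An element $\alpha$ of norm $p$ is invertible modulo $3$. So exactly two of its eight unit multiples $u\alpha$ fix $\xi$, and $|S|=p+1$.

An element of norm $3$ has rank one modulo $3$. Multiplying it by units on both sides produces all $16$ pairs (image, kernel) of lines. There are $32$ elements of norm $3$, so each pair occurs once up to sign. The elements of $\cA$ are those with image $\xi$ and kernel different from $\xi$. Hence $|\cA|=3$.

Modulo $3$, the product $\alpha\gamma$ has image $\xi$, and $\bar\gamma$ annihilates $\xi$. So $\beta_0=\bar\gamma\alpha\gamma/3$ lies in $\cO$, has norm $p$ and satisfies $\gamma\beta_0=\alpha\gamma$. Choose a unit $u$ such that $\beta=u\beta_0$ fixes $\xi$, and put $\gamma'=\gamma u^{-1}$. Then $\gamma'\beta=\alpha\gamma\in\cM$ and $\beta\xi=\xi$, which forces $\gamma'\in\cM$.
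\end{proof}

Fix one such pair $(\gamma',\beta)$ for each $(\alpha,\gamma)$. This defines an automaton which, in state $\alpha$, reads $\gamma$, writes $\gamma'$ and moves to state $\beta$. Identify a word in $\cA^m$ with the product of its letters. If the automaton starts in state $\alpha$, reads $w$, writes $w'$ and ends in state $\beta$, then $\alpha w=\pm w'\beta$.

\subsection{An irreducible representation}

Any matrix over $\Z_3$ with $g_{11}\not\equiv0$ and $g_{21}\equiv0\pmod3$ acts on the lines through the vectors $(1,3x)$, $x\in\Z_3$. In this coordinate,
\[
g\cdot x=\frac{g_{21}/3+g_{22}x}{g_{11}+3g_{12}x}.
\]
Subtracting two such values and using $g_{11}^2\equiv1\pmod3$, we find
\begin{equation}\label{eq:scale}
g\cdot x-g\cdot y\in\det(g)\,(x-y)\,(1+3\Z_3).
\end{equation}
Since $p\equiv1\pmod3$, each $\beta\in S$ is a bijection of $\Z_3$ with $\beta\cdot x\equiv x+\beta\cdot0\pmod3$. Each $\gamma\in\cA$ maps $\Z_3$ bijectively onto a coset of $3\Z_3$.

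These three cosets are distinct. Indeed, let $\gamma,\gamma'\in\cA$. Then $\gamma'=\gamma u$ for the unit $u=\bar\gamma\gamma'/3$. If the cosets agree, then $\gamma ue_1\equiv t\gamma e_1\pmod9$ for some scalar $t$. Multiplying by $\bar\gamma$ gives $ue_1\equiv te_1\pmod3$, so $u=\pm1$. By induction, the sets $w\cdot\Z_3$ for $w\in\cA^m$ are exactly the $3^m$ cosets of $3^m\Z_3$.

Let $\omega=e^{2\pi i/3}$. Let $F$ be the space of functions $f$ on $\Z_3/3^{m+1}\Z_3$ that satisfy $f(x+3^m)=\omega f(x)$. It has dimension $3^m$. By~\eqref{eq:scale}, each matrix $g$ as above with $\det g\equiv1\pmod3$ acts unitarily on $F$ by $(U_gf)(g\cdot x)=f(x)$. Scalars act trivially, and the action depends only on $g$ modulo $3^{m+2}$.

For $w\in\cA^m$, define $f_w(w\cdot x)=\omega^x$, and let $f_w$ vanish outside $w\cdot\Z_3$. By~\eqref{eq:scale}, $f_w\in F$. These functions have disjoint supports and equal norms, so they identify $F$ with $(\C^3)^{\otimes m}$. If $\alpha w=\pm w'\beta$, then evaluating at the point $\alpha w\cdot x=w'\beta\cdot x$ shows that
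\begin{equation}\label{eq:automaton}
U_\alpha f_w=\chi(\beta)f_{w'},\qquad \chi(\beta)=\omega^{-\beta\cdot0}.
\end{equation}

We use two standard results. Let $\Lambda=\cO[1/p]^\times/\{\pm p^k:k\in\Z\}$.

\begin{fact}[Ramanujan bound; {\cite{LPS88,Mar88}, \cite[Chapter~7]{Lub94}}]\label{fact:ram}
The group $\Lambda$ acts transitively on the vertices of the $(p+1)$-regular Bruhat--Tits tree. The stabilizer of the base vertex is $\cO^\times/\{\pm1\}$. The elements that move the base vertex to a neighbor are those represented by quaternions in $\cO$ of norm $p$. For $M$ a power of $3$, let $\Lambda(M)$ be the kernel of $\Lambda\to\mathrm{PGL}_2(\Z/M)$. Every adjacency eigenvalue of the quotient of the tree by $\Lambda(M)$ is either $\pm(p+1)$ or at most $2\sqrt p$ in absolute value.
\end{fact}

\begin{fact}[Strong approximation; {\cite[Chapter~28]{Voi21}}]\label{fact:sa}
The elements of norm $1$ in $\cO[1/p]$ are dense in $\mathrm{SL}_2(\Z_3)$.
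\end{fact}

Let $\Gamma$ be the stabilizer of $\xi$ in $\Lambda$. The units act simply transitively on the lines, so $\Gamma$ acts simply transitively on the vertices of the tree. Thus $S$ generates $\Gamma$, and the tree is its Cayley graph. Put $G=\Gamma/\Lambda(3^{m+2})$. The Cayley graph of $G$ with respect to $S$ is the quotient graph in Fact~\ref{fact:ram}, and $U$ is a representation of $G$.

Every element of $\Gamma$ is triangular modulo $3$ with determinant $1$, hence unipotent up to sign. The kernel of $\mathrm{PGL}_2(\Z/3^{m+2})\to\mathrm{PGL}_2(\mathbb F_3)$ is a $3$-group. Therefore $G$ has odd order.

\begin{lemma}\label{lem:irred}
The representation $U$ of $G$ on $F$ is irreducible.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:sa}, the operators $U_g$ for $g\in G$ include those induced by $\left(\begin{smallmatrix}1&0\\3t&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}s^{-1}&0\\0&s\end{smallmatrix}\right)$, for all $t\in\Z_3$ and $s\in\Z_3^\times$. These are the translations $x\mapsto x+t$ and the dilations $x\mapsto s^2x$.

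The characters $x\mapsto\exp(2\pi ikx/3^{m+1})$ with $k\equiv1\pmod3$ form a basis of $F$. Any subspace invariant under translations is spanned by some of them. The squares of the units of $\Z_3$ form the group $1+3\Z_3$, so the dilations permute these characters transitively.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:var}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Place one word of length $m$ on each half of the chain, both read from the middle outward. Define
\[
T=\frac1D\sum_{\alpha\in S}\overline{U_\alpha}\otimes U_\alpha ,
\]
where the bar is entrywise conjugation in the basis $(f_w)$. This operator is Hermitian, because $S$ is closed under inversion in $\Gamma$.

\emph{Bond dimension.} Let $A_{\alpha\beta}=\sum|\gamma'\rangle\langle\gamma|$, where the sum runs over the transitions of the automaton from $\alpha$ to $\beta$. By~\eqref{eq:automaton},
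\[
U_\alpha=\sum_{\beta_1,\dots,\beta_m\in S}A_{\alpha\beta_1}\otimes A_{\beta_1\beta_2}\otimes\cdots\otimes A_{\beta_{m-1}\beta_m}\,\chi(\beta_m).
\]
The left half is the mirror image of this expression, with $\overline\chi$ in place of $\chi$. The sum over $\alpha$ is the sum over the middle bond. So $T$ has the form~\eqref{eq:mpo}, with every bond indexed by $S$.

\emph{Spectrum.} The operator $DT$ is the image of $\sum_{\alpha\in S}\alpha$ in the representation $\overline U\otimes U$ of $G$. Hence its eigenvalues are eigenvalues of the Cayley graph of $G$. A connected Cayley graph of odd order is not bipartite, so $-D$ does not occur. The eigenvectors with eigenvalue $D$ are the $G$-invariant vectors. By Lemma~\ref{lem:irred} and Schur's lemma, they are the multiples of
\[
\psi=3^{-m/2}\sum_{w\in\cA^m}|w_m\cdots w_1\rangle|w_1\cdots w_m\rangle .
\]
By Fact~\ref{fact:ram}, all other eigenvalues of $T$ lie in $[-\lambda,\lambda]$, where $\lambda=2\sqrt p/(p+1)$. The relative gap is therefore at least $(1-\lambda)/(1+\lambda)=\Delta_c(p)$.

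\emph{Entanglement.} The vector $\psi$ is a product of maximally entangled pairs on the sites $i$ and $n+1-i$. Cut $j$ separates $\min(j,n-j)$ of these pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
Take $p=7$, and let $m$ be the least integer with $3^m\ge2r$. Place $b$ copies of the operator $T$ just constructed side by side, so that $n=2mb$. The product $T^{\otimes b}$ has bond dimension $8$ and top eigenvalue $1$. Its other eigenvalues again lie in $[-\lambda,\lambda]$. Moreover, $T^{\otimes b}\preceq Q^{\otimes b}$, where $Q=\lambda I+(1-\lambda)\psi\psi^*$.

A unit vector of rank $r$ at the middle cut of one block has squared overlap at most $r/3^m\le1/2$ with $\psi$. Now let $v$ be a vector on the whole chain with rank at most $r$ at the middle of some block. Expanding $v$ in the standard basis of the other blocks shows that applying $Q^{1/2}$ to this block multiplies $\norm v^2$ by at most $(1+\lambda)/2$. Doing so does not raise the rank at the middle of any other block. We apply this to the blocks in turn and obtain $\langle v,T^{\otimes b}v\rangle\le((1+\lambda)/2)^b$ for every unit MPS of bond dimension $r$.
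\end{proof}

\section{A uniform transfer matrix}

We now prove Theorem~\ref{thm:uniform}. The chain stores two points of a discrete torus and moves both by the same random step of an expander walk. A local test at the wall between them penalizes any difference between the points. The same test forces the wall to sit in the middle.

\subsection{Construction}

Each site holds a label in $\{\mathsf L,\mathsf R\}$ and a pair of base-$4$ digits, so $d=32$. Consider a word whose labels are $\mathsf L^a\mathsf R^b$ with $a,b\ge1$. Its left part encodes a point $x\in\{0,\dots,4^a-1\}^2$, and its right part encodes a point $y\in\{0,\dots,4^b-1\}^2$. In both parts, the most significant digits are next to the wall. We call the word \emph{valid} if the two sites next to the wall carry the same digit pair. Let $\Pi$ be the projector onto the valid words.

Consider the four maps
\[
\begin{aligned}
g_1(x)&=(x_1+2x_2,\ x_2),& g_2(x)&=(x_1,\ x_2+2x_1),\\
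\tilde g_1(x)&=(x_1+2x_2+1,\ x_2),& \tilde g_2(x)&=(x_1,\ x_2+2x_1+1).
\end{aligned}
\]
For each of them, let $P_g$ apply $g$ to $x$ modulo $4^a$ and to $y$ modulo $4^b$. Define
\[
T_n=\frac18\sum_g\Pi\,(P_g+P_g^\top)\,\Pi .
\]

\begin{lemma}\label{lem:uniform}
The family $T_n$ is a uniform MPO with nonnegative entries and bond dimension less than $2^{14}$.
\end{lemma}

\begin{proof}
For $\Pi$ we use $18$ bond states: \emph{left}, \emph{right}, and one state for each digit pair. An $\mathsf L$-site leads from \emph{left} either to \emph{left} or to its own digit pair. An $\mathsf R$-site leads to \emph{right}, either from its own digit pair or from \emph{right}. A valid word has exactly one path from \emph{left} to \emph{right}, and other words have none.

For $P_g$ we use the six states $\{\mathsf L,\mathsf R\}\times\{0,1,2\}$. The second entry is the carry in the addition, which never exceeds $2$. An $\mathsf L$-site takes its carry from the bond on its left and passes the new carry to the right. An $\mathsf R$-site takes its carry from the bond on its right. It either passes the new carry to the left, or discards it and accepts any $\mathsf L$-state on its left. Both boundary carries are $0$ for $g_i$ and $1$ for $\tilde g_i$. For labels $\mathsf L^a\mathsf R^b$, there is exactly one consistent assignment of bonds, and it computes $P_g$. Other label patterns are removed by $\Pi$.

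Bond dimensions add under sums and multiply under products. The total is $18\cdot48\cdot18<2^{14}$.
\end{proof}

\subsection{Spectral analysis}

\begin{fact}[Gabber--Galil; {\cite{GG81}, \cite[Theorem~8.2]{HLW06}}]\label{fact:gg}
For every $M$, consider the $8$-regular graph on $(\Z/M)^2$ defined by the four maps above and their inverses. On the functions of sum zero, its adjacency matrix has norm at most $5\sqrt2$.
\end{fact}

We also need the following planar estimate, which is a weighting argument of the kind used to prove Fact~\ref{fact:gg}.

\begin{lemma}\label{lem:plane}
Let $E=\{g_1^{\pm1},g_2^{\pm1}\}$. Every finitely supported $H:\R^2\to[0,\infty)$ satisfies
\[
\sum_z\sum_{g\in E}H(z)H(gz)\le2\sqrt3\sum_zH(z)^2+(4-2\sqrt3)H(0)^2 .
\]
\end{lemma}

\begin{proof}
The origin is fixed by all four maps and contributes $4H(0)^2$. Let $z\ne0$, and compare $\norm{gz}_1$ with $\norm z_1$. If $|z_1|$ and $|z_2|$ are distinct and nonzero, then three of the maps increase the norm and one decreases it. Otherwise, two of them increase it and two preserve it.

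Let $\zeta(z,z')$ be $1/\sqrt3$, $1$ or $\sqrt3$ according as $\norm{z'}_1$ is larger than, equal to or smaller than $\norm z_1$. Then
\[
2H(z)H(z')\le\zeta(z,z')H(z)^2+\zeta(z',z)H(z')^2 .
\]
After summing, the coefficient of $H(z)^2$ is $\sum_{g\in E}\zeta(z,gz)$. This equals $2\sqrt3$ in the first case and $2+2/\sqrt3<2\sqrt3$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $n=2m$. The operator $T_n$ annihilates the invalid words and preserves $a$ and $b$. Call a word \emph{diagonal} if $a=b$ and $x=y$. Diagonal words are valid, and each $P_g$ permutes them. On their span, $T_n$ is the normalized adjacency matrix of the graph in Fact~\ref{fact:gg} with $M=4^m$. So the uniform superposition $\psi$ of the diagonal words has eigenvalue $1$. The other eigenvalues on this span are at most $5\sqrt2/8<(2+\sqrt3)/4$ in absolute value.

Now fix $a$ and $b$, and let $f$ be a vector supported on valid words that are not diagonal. To a valid word we attach two points of $\R^2$:
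\[
z=\frac x{4^a}-\frac y{4^b},\qquad
\tilde z=\frac{x+(\frac12,\frac12)}{4^a}-\frac{y+(\frac12,\frac12)}{4^b}.
\]
The leading digits of $x$ and $y$ agree, so both points lie in $(-\frac14,\frac14)^2$.

Suppose that $P_{g_i}$ takes a valid word with point $z$ to a valid word with point $z'$. Then $z'\equiv g_iz\pmod{\Z^2}$. Moreover, $\norm{g_iz}_\infty<\frac34$ and $\norm{z'}_\infty<\frac14$. Hence $z'=g_iz$ exactly. In the same way, $P_{\tilde g_i}$ takes $\tilde z$ to $g_i\tilde z$, because $\tilde g_i(x)+(\frac12,\frac12)=g_i(x+(\frac12,\frac12))$.

Let $H(z)$ be the Euclidean norm of $f$ on the words with point $z$, and define $\tilde H$ from $\tilde z$ in the same way. By Cauchy--Schwarz,
\[
|\langle f,P_{g_i}f\rangle|\le\sum_zH(z)H(g_iz),\qquad
|\langle f,P_{\tilde g_i}f\rangle|\le\sum_z\tilde H(z)\tilde H(g_iz).
\]
The equalities $z=\tilde z=0$ force $a=b$ and $x=y$. Therefore $H(0)^2+\tilde H(0)^2\le\norm f^2$. Applying Lemma~\ref{lem:plane} to $H$ and to $\tilde H$ gives
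\[
8\,|\langle f,T_nf\rangle|\le4\sqrt3\,\norm f^2+(4-2\sqrt3)\norm f^2=(4+2\sqrt3)\norm f^2 .
\]
This proves the eigenvalue bound.

Finally, $\psi$ has fixed labels, and its digits form maximally entangled pairs of dimension $16$ on the sites $i$ and $n+1-i$. This gives the stated singular values, and Lemma~\ref{lem:uniform} gives the remaining properties.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abr20} N.~Abrahamsen. Sharp implications of AGSPs for degenerate ground spaces. arXiv:2003.08406, 2020.
\bibitem{AHL14} D.~Aharonov, A.~Harrow, Z.~Landau, D.~Nagaj, M.~Szegedy and U.~Vazirani. Local tests of global entanglement and a counterexample to the generalized area law. \emph{FOCS}, 2014.
\bibitem{AKLV13} I.~Arad, A.~Kitaev, Z.~Landau and U.~Vazirani. An area law and sub-exponential algorithm for 1D systems. arXiv:1301.1162, 2013.
\bibitem{ALV12} I.~Arad, Z.~Landau and U.~Vazirani. Improved one-dimensional area law for frustration-free systems. \emph{Phys. Rev. B} 85, 2012.
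\bibitem{ALVV17} I.~Arad, Z.~Landau, U.~Vazirani and T.~Vidick. Rigorous RG algorithms and area laws for low energy eigenstates in 1D. \emph{Comm. Math. Phys.} 356, 2017.
\bibitem{DG03} S.~Dasgupta and A.~Gupta. An elementary proof of a theorem of Johnson and Lindenstrauss. \emph{Random Structures Algorithms} 22, 2003.
\bibitem{GG81} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. System Sci.} 22, 1981.
\bibitem{GMSU26} P.~Gel{\ss}, S.~Matera, R.~Schneider and A.~Uschmajew. On low-rank tensor train approximability for linear nearest neighbor systems. arXiv:2607.06453, 2026.
\bibitem{GM05} Y.~Glasner and S.~Mozes. Automata and square complexes. \emph{Geom. Dedicata} 111, 2005.
\bibitem{HV17} J.~Haegeman and F.~Verstraete. Diagonalizing transfer matrices and matrix product operators: a medley of exact and computational methods. \emph{Annu. Rev. Condens. Matter Phys.} 8, 2017.
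\bibitem{HP14} M.~Hardt and E.~Price. The noisy power method: a meta algorithm with applications. \emph{NIPS}, 2014.
\bibitem{Har08} A.~Harrow. Quantum expanders from any classical Cayley graph expander. \emph{Quantum Inf. Comput.} 8, 2008.
\bibitem{Has07a} M.~Hastings. An area law for one-dimensional quantum systems. \emph{J. Stat. Mech.}, P08024, 2007.
\bibitem{HLW06} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.
\bibitem{KU16} D.~Kressner and A.~Uschmajew. On low-rank approximability of solutions to high-dimensional operator equations and eigenvalue problems. \emph{Linear Algebra Appl.} 493, 2016.
\bibitem{LVV15} Z.~Landau, U.~Vazirani and T.~Vidick. A polynomial time algorithm for the ground state of one-dimensional gapped local Hamiltonians. \emph{Nature Physics} 11, 2015.
\bibitem{Lub94} A.~Lubotzky. \emph{Discrete Groups, Expanding Graphs and Invariant Measures}. Birkh\"auser, 1994.
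\bibitem{LPS88} A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica} 8, 1988.
\bibitem{Mar88} G.~Margulis. Explicit group-theoretic constructions of combinatorial schemes and their applications in the construction of expanders and concentrators. \emph{Problems Inform. Transmission} 24, 1988.
\bibitem{Voi21} J.~Voight. \emph{Quaternion Algebras}. Springer, 2021.
\end{thebibliography}

\end{document}
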